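\documentclass[12pt]{amsart}
\counterwithin{equation}{section}
\allowdisplaybreaks
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\newcommand{\Ui}{\mathbf{U}^{\imath}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\oU}{\overline{\mathbf{U}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\hW}{\widehat{W}}
\newcommand{\sfr}{\mathsf{r}}
\newcommand{\sfm}{\mathsf{m}}
\newcommand{\bfN}{\mathbf{N}}
\newcommand{\pt}{\mathsf{pt}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\DeclareMathOperator{\Sym}{Sym}
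\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Truncated $\mathrm{i}$quantum groups and Coulomb branches]{Coulomb Branches of Quivers with Involutions as Truncated Shifted Affine $\mathrm{i}$Quantum Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the image and the kernel of the homomorphism of Shen, Su, Wang and Xiong from a shifted affine $\mathrm{i}$quantum group to the $K$-theoretic quantized Coulomb branch of a signed quiver with involution. In the adjoint form, the map is onto unless there is an even orthogonal gauge factor, and in general its image is the algebra of invariants under the outer automorphisms of these factors. The kernel is the saturation of an explicit truncation ideal along explicit divisors, and the saturation cannot be omitted. In diagonal type no saturation occurs. This gives, for every simply-laced quiver, the presentation by generators and relations conjectured by Finkelberg and Tsymbaliuk.
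\end{abstract}

\maketitle

\section{Introduction}

A quantized Coulomb branch algebra is defined by convolution \cite{BFN18}, and the definition supplies neither generators nor relations. For quiver gauge theories, both are expected to come from shifted Yangians and shifted quantum affine algebras \cite{BFN19,FT19}. For a signed quiver with involution $(Q,\tau)$, Shen, Su, Wang and Xiong \cite[Theorems 4.5 and 4.7]{SSWX26} constructed a homomorphism
\[
\Psi:\Ui_\mu\otimes_{\mathbb C}K^F(\pt)\longrightarrow
\cA:=\widetilde{\mathcal A_q}\otimes_{\mathbb C[q^{\pm1}]}\mathbb C(q)
\]
from a shifted affine $\mathrm{i}$quantum group to the $K$-theoretic quantized Coulomb branch. Their theorem does not say how large the image or the kernel is. We determine both, for all the quivers, signs and dimension vectors that they allow.

The algebra $\cA$ contains square roots $M_i$ of the determinant characters. As in \cite{FT19}, we adjoin corresponding elements to the source, and we call the resulting adjoint form $\bU$.

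\medskip
\noindent\textbf{The image.}
Let $\hW$ be the Weyl group of the gauge group $G$, enlarged by the outer automorphisms of the even orthogonal factors. Theorem~\ref{thm:image} states that
\[
\Psi(\bU)=\cA^{\hW}.
\]
Thus $\Psi$ is surjective exactly when $G$ has no factor $\SO(2n)$. In all cases, $\cA$ is generated by the image and one Pfaffian class for each such factor.

\medskip
\noindent\textbf{The kernel.}
The Cartan currents determine series $\mathsf P_i(t)$ which $\Psi$ sends to the characteristic polynomials of the gauge spaces. The truncation $\oU$ is the quotient of $\bU$ in which these series are polynomials with the appropriate reciprocity, and in which one further relation holds at each fixed vertex (Definition~\ref{def:trunc}). Theorem~\ref{thm:kernel} states that
\[
\oU/\{\Sigma\text{-torsion}\}\ \xrightarrow{\ \sim\ }\ \cA^{\hW}.
\]
Here $\Sigma$ is generated by the elements $\prod_a(x_a^2-q^n)$, where $n\in\mathbb Z$ and $x_a$ runs over the weights at a vertex $i$ which lies in the same component of $Q$ as $\tau i$. The torsion ideal is generated by finitely many elements of degree at most $\rk G+1$ in the currents $B_i$, and we give their leading terms.

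One would like $\oU\to\cA^{\hW}$ itself to be an isomorphism. This is true when $\tau$ moves every component of $Q$, which covers the ordinary gauge theories of simply-laced quivers (Corollary~\ref{cor:diag}). It is false in general, already in type $\mathrm{AIII}_2$ (Example~\ref{ex:counter}).

We work over $\mathbb C(q)$ and with matter of cotangent type, as in \cite{SSWX26}. The lower-order terms of the additional relations are obtained by a terminating recursion; we do not have a closed formula for them.

\medskip
\noindent\textbf{Geometric context and related work.}
For ordinary quivers, surjectivity theorems are due to Weekes in homology \cite{Wee19}, to Finkelberg and Tsymbaliuk in $K$-theory of type $A$ \cite{FT19b}, and to Jindal and Negu\c{t} for doubles of $K$-theoretic Hall algebras \cite{JN26}. For quivers with involution, surjectivity was predicted in homology in \cite{SSX25}, where it is noted that the arguments of \cite{Wee19} do not carry over directly. Generators for a flag version of the image in homology, for involutions without fixed vertices, are given in \cite{SSoX26}. The algebras $\Ui_\mu$ were introduced in \cite{LWW26}, where their truncations are expected to be related to $K$-theoretic Coulomb branches.

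For ordinary quivers of finite type, the description of the kernel was conjectured in \cite[Section 8]{FT19}. Its Yangian form is conjectured in \cite[Remark 4.10]{KTWWY19}. That form was proved in type $A$ through the reducedness of a scheme at the classical limit \cite{KMWY18}, a property now known to fail in general \cite{BHY26}. Our proof never specializes $q$ to $1$. The closest result on kernels that we know is \cite[Theorem 1.5]{MW26}, by Muthiah and Weekes: in homology, the kernel of the map from a limit algebra onto a quantized zastava algebra is generated by fundamental monopole operators.

Several of our tools are borrowed. Factoring the leading term of a monopole operator into columns goes back to \cite[Section 6]{BFN18} and \cite{Wee19}. For ordinary quivers, the elements $\sfm_d(f)$ below are the shuffle elements used in \cite{FT19b,Tsy23,JN26}, and the filtration in Lemma~\ref{lem:PBW} is a form of the usual filtration of a shuffle algebra by specializations to $q$-strings. The description of the kernel uses Negu\c{t}'s shuffle realization of quantum loop groups \cite{Neg22}. The main new step is Proposition~\ref{prop:local}, which derives the truncation relations for all $\sfm_d(f)$ from those in degree at most one, away from the divisors in $\Sigma$.

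Section~\ref{sec:Coulomb} fixes notation and recalls the leading terms of monopole operators. Section~\ref{sec:gen} proves a generation theorem. Section~\ref{sec:main} defines the truncation, states the main theorems and discusses two specializations. Appendix~\ref{sec:app} proves Theorem~\ref{thm:kernel}.

\section{Coulomb branches for signed quivers with involutions}\label{sec:Coulomb}

\subsection{Gauge data and difference operators}
We use the data of \cite[Section 3.1]{SSWX26}. Thus $Q$ is a finite simply-laced quiver without loops, with Cartan matrix $(c_{ij})$, and $\tau$ is an involution such that $i\to j$ if and only if $\tau j\to\tau i$. We write $i\sim j$ for adjacent vertices. Fix a decomposition $Q_0=Q_0^+\sqcup\tau Q_0^+\sqcup Q_O\sqcup Q_S$, where $Q_O\sqcup Q_S=Q_0^\tau$ is the set of fixed vertices. We have nonzero spaces $V_i=V_{\tau i}^*$ of dimensions $v_i$, which are orthogonal with $v_i\ge3$ on $Q_O$ and symplectic on $Q_S$. The gauge group and the matter are
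\begin{gather*}
G=\prod_{i\in Q_0^+}\GL(V_i)\times\prod_{i\in Q_O}\SO(V_i)\times\prod_{i\in Q_S}\Sp(V_i),\\
\bfN=\bigoplus_{h\in Q_1^+}\Hom(V_{s(h)},V_{t(h)})\oplus\bigoplus_{h\in Q_1^\tau}\Lambda^2V_{t(h)}
\oplus\bigoplus_{i\notin Q_0^\tau}\Hom(V_i,W_i)\oplus\bigoplus_{i\in Q_0^\tau}U_i\otimes V_i.
\end{gather*}
Here $Q_1^\tau$ is the set of fixed arrows, and $Q_1^+$ represents the other arrow orbits. The flavor group $F$ is the product of the groups $\GL(W_i)$ and $\GL(U_i)$, with torus characters $w_{i,b}$. Put $\Bbbk=\mathbb C(q)$ and $\Bbbk_F=K^F(\pt)\otimes_{\mathbb C}\Bbbk$.

Let $T\subset G$ be a maximal torus, and let $x_a$, $a\in I_i$, be the nontrivial weights of $V_i$. Put $n_i=|I_i|$ and $I=\bigsqcup_iI_i$. The \emph{color} of $a\in I_i$ is $i_a=i$. There is a free involution $a\mapsto\bar a$ of $I$ with $i_{\bar a}=\tau i_a$ and $x_{\bar a}=x_a^{-1}$. The cocharacter $\epsilon_a$ is defined by $\langle\epsilon_a,x_b\rangle=\delta_{ab}-\delta_{\bar ab}$. A subset $S\subset I$ is \emph{reduced} if $S\cap\bar S=\varnothing$. We put $\epsilon_S=\sum_{a\in S}\epsilon_a$ and $\dim S=(|S\cap I_i|)_{i}$.

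The roots of $G$ and the weights of $\bfN$ are of two kinds. Those of the first kind are a power of one $x_a$, possibly times a flavor character. The others have the form $x_b/x_a$ with $b\ne a,\bar a$. Such a character is a root exactly when $i_a=i_b$. It is a weight of $\bfN$, of multiplicity one, exactly when $i_a\to i_b$.

For $i\in Q_0^+$ let $M_i=M_{\tau i}^{-1}$ be a square root of $\prod_{a\in I_i}x_a$, and put $M_i=1$ at fixed vertices. Let $R=\Bbbk_F[x_a,M_i\mid a\in I,\ i\in Q_0]$. Let $\cD$ be the algebra of finite sums $\sum_{\nu\in X_*(T)}\xi_\nu D_\nu$ with $\xi_\nu\in\operatorname{Frac}R$, where
\[
D_\nu D_{\nu'}=D_{\nu+\nu'},\qquad D_\nu\chi=q^{2\langle\nu,\chi\rangle}\chi D_\nu
\]
for every monomial $\chi$ in the $x_a$ and $M_i$. The algebra $\cA$ is the $\Bbbk$-subalgebra of $\cD$ generated by the $M_i$ and the image of $\mathcal A_q(G\times F,\bfN)$ under the localization embedding. It contains $R^W$, where $W$ is the Weyl group.

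Let $\hW$ be the group of color-preserving permutations of $I$ that commute with $a\mapsto\bar a$. It acts on $\cD$. The quotient $\hW/W$ has one factor $\mathbb Z/2$ for each \emph{even orthogonal} vertex, that is, each $i\in Q_O$ with $v_i$ even. For such a vertex let $\Pf_i=\prod(x_a-x_a^{-1})\in R^W$, with one factor for each pair $\{a,\bar a\}\subset I_i$. Put
\[
\cA^{\hW}=\cA\cap\cD^{\hW},\qquad\Gamma=R^{\hW},\qquad P_i(t)=\prod_{a\in I_i}(t-x_a)\in\Gamma[t].
\]

\subsection{Leading terms of monopole operators}
For $\nu\in X_*(T)$ define
\[
\sfr_\nu=\frac{\prod_{\chi\text{ weight of }\bfN}\ \prod_{0\le n<-\langle\nu,\chi\rangle}(1-q^{2n+1}\chi^{-1})}
{\prod_{\chi\text{ root}}\ \prod_{0\le n<\langle\nu,\chi\rangle}(1-q^{-2n}\chi^{-1})}\,D_\nu .
\]
Then $w(\sfr_\nu)=\sfr_{w\nu}$ for $w\in\hW$. We abbreviate $\sfr_S=\sfr_{\epsilon_S}$ and $\sfr_a=\sfr_{\epsilon_a}$. Put
\[
\eta^\circ_{ij}(z,w)=\begin{cases}
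(1-w/z)^{-1}(1-q^2z/w)^{-1},&i=j,\\
1-qz/w,&i\to j,\\
1-q^{-1}w/z,&j\to i,\\
1,&\text{otherwise.}
\end{cases}
\]

\begin{lemma}\label{lem:prod}
\textup{(a)} If $S_1\supset\dots\supset S_p$ are reduced and $\nu=\sum_j\epsilon_{S_j}$, then $\sfr_{S_1}\cdots\sfr_{S_p}=\sfr_\nu$.

\textup{(b)} Suppose that $S=\{a_1,\dots,a_k\}$ is reduced, and let $\nu=\sum_l\epsilon_{a_l}$. Then $\sfr_{a_1}\cdots\sfr_{a_k}=c\,\sfr_\nu$ with $c\in\Bbbk(x_a\mid a\in S)$. If the $a_l$ are distinct, then $c=\prod_{l<l'}\eta^\circ_{i_{a_l}i_{a_{l'}}}(x_{a_l},x_{a_{l'}})$.
\end{lemma}

\begin{proof}
Consider a product $\sfr_{\nu_1}\cdots\sfr_{\nu_p}$ and one root or weight $\chi$. Unless the numbers $\langle\nu_j,\chi\rangle$ include both a positive and a negative one, the factors attached to $\chi$ multiply to the factor attached to $\chi$ in $\sfr_{\sum\nu_j}$. In (a), opposite signs never occur.

In (b), they occur only for $\chi=x_b/x_a$ with distinct $a,b\in S$, and this gives the first claim. Suppose that the $a_l$ are distinct and that $a$ precedes $b$. Then $\chi^{\pm1}$ contribute nothing to $\sfr_\nu$. If $i_a=i_b$, the operators $\sfr_a$ and $\sfr_b$ contain $(1-x_b/x_a)^{-1}$ and $(1-x_a/x_b)^{-1}$, respectively. If $i_a\to i_b$, then $\sfr_a$ contains $1-qx_a/x_b$. If $i_b\to i_a$, then $\sfr_b$ contains $1-qx_b/x_a$. Moving the factors of $\sfr_b$ to the left past $D_{\epsilon_a}$ gives $\eta^\circ$.
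\end{proof}

Let $|\nu|$ and $\|\nu\|$ be the $\ell^1$ and Euclidean norms in the coordinates $\epsilon_a$. The \emph{height} of $\nu$ is $(|\nu|,\|\nu\|^2)\in\mathbb N^2$, and heights are well ordered lexicographically. The height of a nonzero $\xi\in\cD$ is the largest height of a $\nu$ with $\xi_\nu\ne0$. Its first component is the \emph{degree} of $\xi$. The terms of largest height form the \emph{top part} of $\xi$. Degree defines an algebra filtration $\cD_{\le k}$.

\begin{prop}\label{prop:top}
The top part of a nonzero element of $\cA$ has the form $\sum_\nu f_\nu\sfr_\nu$, where $f_\nu\in R$ and $w(f_\nu)=f_{w\nu}$ for $w\in W$.
\end{prop}

\begin{proof}
We use the filtration of the Coulomb branch by Schubert varieties; see \cite[Section 6]{BFN18}, and \cite[Remark 3.9]{BFN18} for $K$-theory. Restriction from $\mathcal R_{\le\nu}$ to the open stratum $\mathcal R_\nu$ is surjective in equivariant $K$-theory, and its kernel comes from smaller strata. The $K$-group of $\mathcal R_\nu$ is the ring of $W_\nu$-invariant equivariant parameters, and a lift of $f$ localizes to
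\[
\sum_{w\in W/W_\nu}w(f\,\sfr_\nu)+(\text{terms }D_{\nu'}\text{ whose dominant conjugate is}<\nu).
\]
Each such $\nu'$ lies in the convex hull of $W\nu$ and not in $W\nu$. Hence $|\nu'|\le|\nu|$ and $\|\nu'\|<\|\nu\|$. This proves the claim before the $M_i$ are adjoined. Each $M_i$ commutes up to a power of $q$ with the classes on a connected component of $\mathcal R$, so adjoining the $M_i$ only extends the coefficients to $R^{W_\nu}$.
\end{proof}

\subsection{Types and dressings}
For $\nu\in X_*(T)$ let $S_j(\nu)=\{a\mid\langle\nu,x_a\rangle\ge j\}$, $j\geq1$. These sets are nested and reduced, and $\nu=\sum_j\epsilon_{S_j(\nu)}$. A \emph{type} is a sequence $\lambda=(d^1\ge\dots\ge d^p)$ of nonzero vectors in $\mathbb N^{Q_0}$. Its total dimension is $\sum_jd^j$, and its height is $(\sum_j|d^j|,\sum_j(2j-1)|d^j|)$.

The type of $\nu$ is the sequence of nonzero vectors $\dim S_j(\nu)$; it has the same height as $\nu$. The cocharacters of type $\lambda$ form one $\hW$-orbit if $d^1_i+d^1_{\tau i}\le n_i$ for all $i$. Otherwise there are none.

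For $d\in\mathbb N^{Q_0}$, let $Z$ be a set of \emph{letters} $\alpha$ with colors $i_\alpha$, having $d_i$ letters of color $i$. Let $\Lambda_d\subset\Bbbk[z_\alpha^{\pm1}\mid\alpha\in Z]$ be the invariants of the color-preserving permutations, and let $\Sym$ denote the sum over these $d!=\prod_id_i!$ permutations. Put
\[
Y_{i,Z}(t)=\prod_{i_\alpha=i}(t-z_\alpha)\prod_{i_\alpha=\tau i}(t-z_\alpha^{-1}),
\]
and let $Y^+_{i,Z}(t)$ be obtained by replacing each $z_\alpha$ with $q^2z_\alpha$. Let $J_d\subset\Gamma\otimes_\Bbbk\Lambda_d$ be the ideal generated by the coefficients of the remainders of $P_i(t)$ modulo $Y_{i,Z}(t)$, for all $i$.

For a type $\lambda$, choose sets of letters $Z_1\supset\dots\supset Z_p$ of dimensions $d^j$. Let $\Lambda_\lambda$ consist of the Laurent polynomials in the variables of $Z_1$ that are invariant under the color-preserving permutations stabilizing every $Z_j$. For $f_j\in\Lambda_{d^j}$ put
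\[
f_1\circ\dots\circ f_p=\prod_jf_j(q^{2j-2}z_\alpha\mid\alpha\in Z_j)\in\Lambda_\lambda .
\]
These products span $\Lambda_\lambda$. Indeed, the elementary symmetric functions of each color in $Z_j\setminus Z_{j+1}$ are obtained by dividing monic polynomials, and the top one is a ratio of units. If $\nu$ has type $\lambda$, matching $Z_j$ with $S_j(\nu)$ defines a $\Gamma$-algebra map $\ev_\nu:\Gamma\otimes\Lambda_\lambda\to R^{\hW_\nu}$.

\begin{lemma}\label{lem:ev}
The map $\ev_\nu$ is surjective, and its kernel is generated by $J_{d^1}$. If no cocharacter has type $\lambda$, then $J_{d^1}$ is the unit ideal.
\end{lemma}

\begin{proof}
In the last case some $Y_i=Y_{i,Z_1}$ has larger degree than the monic polynomial $P_i$, and the claim follows. Otherwise we treat each $\tau$-orbit of vertices separately.

Let $i\in Q_0^+$. The corresponding factor of $\Gamma$ is generated by $M_i^{\pm1}$ and the coefficients of $P_i$, subject only to $P_i(0)=(-1)^{n_i}M_i^2$. The conditions $Y_i\mid P_i$ and $Y_{\tau i}\mid P_{\tau i}$ are equivalent. Hence the quotient by $J_{d^1}$ is generated over $\Lambda_\lambda$ by $M_i^{\pm1}$ and the coefficients of a monic polynomial $P_i'$ of degree $n_i-\deg Y_i$, subject only to $Y_i(0)P_i'(0)=(-1)^{n_i}M_i^2$.

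If $i$ is fixed, then $P_i$ is the universal monic palindromic polynomial of degree $n_i$, and $Y_i$ is monic and palindromic. The quotient is the polynomial ring on the independent coefficients of the monic palindromic polynomial $P_i'=P_i/Y_i$.

In both cases $\ev_\nu$ sends $P_i'$ to $\prod(t-x_a)$, taken over the $a\in I_i$ with $\langle\nu,x_a\rangle=0$. The fundamental theorem on symmetric polynomials identifies the quotient with $R^{\hW_\nu}$.
\end{proof}

\section{Generation by GKLO operators}\label{sec:gen}

\subsection{Products of GKLO operators}
Let $\cF$ be the free $\Bbbk$-algebra on the symbols $B_{i,s}$, $i\in Q_0$, $s\in\mathbb Z$. It is graded by $\mathbb N^{Q_0}$. Define $B_i[f]$ linearly in $f\in\Bbbk[z^{\pm1}]$ by $B_i[z^s]=q^{-s}B_{i,-s}$. Put $N_i=M_i\prod_{i\to j}M_j$ and $N^d=\prod_iN_i^{d_i}$. In this notation, the operators of \cite[Definition 3.7]{SSWX26} define the homomorphism $\psi:\cF\to\cD$ with
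\begin{equation}\label{eq:B}
\psi(B_i[f])=N_i\sum_{a\in I_i}f(x_a)\,\sfr_a+\sum_{\varepsilon=\pm1}f(\varepsilon q^{-1})\frac{\gamma_{i,\varepsilon}}{P_i(\varepsilon q^{-1})}.
\end{equation}
The elements $\gamma_{i,\varepsilon}\in\Gamma$ vanish unless $i\in Q_S$, and then
\[
\gamma_{i,\varepsilon}=\tfrac12q^{-n_i}N_i\prod_b(1-\varepsilon w_{i,b}^{-1})\prod_{i\to j}\prod_{a\in I_j}(1-\varepsilon x_a^{-1}).
\]
The operators \eqref{eq:B} lie in $\cA$ by \cite[Proposition 3.9]{SSWX26}, and they are $\hW$-invariant.

Let $Z$ be a set of letters of dimension $d$, with a total order $\sigma$. Define $B_\sigma[g]\in\cF_d$ linearly in $g\in\Bbbk[z_\alpha^{\pm1}]$ by
\[
B_\sigma\Big[\prod_\alpha z_\alpha^{s_\alpha}\Big]=\prod_\alpha B_{i_\alpha}[z^{s_\alpha}],
\]
where the factors increase from left to right. We also allow coefficients in $\Gamma$, always written on the left.

For $a\in I_i$ we have $D_{\epsilon_a}N_j=q^{n_{ij}}N_jD_{\epsilon_a}$, where
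\[
n_{ij}=\delta_{ij}-\delta_{i,\tau j}+\mathbf 1_{j\to i}-\mathbf 1_{j\to\tau i}.
\]
Put $\eta_{ij}=q^{n_{ij}}\eta^\circ_{ij}$, and write
\[
\prod_{\alpha<\beta}\eta_{i_\alpha i_\beta}(z_\alpha,z_\beta)=\frac{\pi_\sigma}{\Delta_\sigma},\qquad
\Delta_\sigma=\prod_{\alpha<\beta,\ i_\alpha=i_\beta}(1-z_\beta/z_\alpha)(1-q^2z_\alpha/z_\beta).
\]
Up to a unit, $\pi_\sigma$ is the product of the factors $z_\beta-qz_\alpha$ over $\alpha<\beta$ with $i_\alpha\sim i_\beta$. Define a linear map $\Upsilon$ on $\cF_d$ by $\Upsilon(B_\sigma[g])=\Sym(g\,\pi_\sigma/\Delta_\sigma)$. The \emph{symbol} of $\xi\in\cF_d$ is the sum of the terms of $\psi(\xi)$ with $|\nu|=|d|$. There are no terms with $|\nu|>|d|$.

\begin{lemma}\label{lem:symbol}
The symbol of $\xi\in\cF_d$ is $N^d\sum_\nu c_\nu\sfr_\nu$, where the type of $\nu$ has total dimension $d$ and $c_\nu\in\Bbbk(x_a\mid a\in S_1(\nu))$. For $S$ reduced of dimension $d$, we have $c_{\epsilon_S}=\Upsilon(\xi)(x_S)$. If $\xi=B_\sigma[g\Delta_\sigma]$, then only the cocharacters $\epsilon_S$ occur.
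\end{lemma}

\begin{proof}
Expand $\psi(B_\sigma[g])$ by \eqref{eq:B}. A term has degree less than $|d|$ if it uses a scalar summand, or if it uses two opposite indices $a,\bar a$. The other terms are indexed by the color-preserving maps $\alpha\mapsto a_\alpha$ with reduced image. Such a term is $\prod_\alpha N_{i_\alpha}\sfr_{a_\alpha}$, multiplied on the left by the value of $g$ at $z_\alpha=q^{2e_\alpha}x_{a_\alpha}$. Here $e_\alpha$ counts the earlier letters with index $a_\alpha$. Lemma~\ref{lem:prod}(b) now gives the first two claims. If an index is repeated, two successive occurrences $\alpha<\beta$ satisfy $z_\beta=q^2z_\alpha$, so $\Delta_\sigma$ vanishes.
\end{proof}

\subsection{Choosing an order}
Give the $z_\alpha$ nonzero values in a field extension of $\Bbbk$. A \emph{chain} from $\beta$ to $\alpha$ is a sequence $\beta=\alpha_n,\dots,\alpha_0=\alpha$, with $n\ge0$, in which $i_{\alpha_{l+1}}\sim i_{\alpha_l}$ and $z_{\alpha_{l+1}}=qz_{\alpha_l}$. Then $z_\beta=q^nz_\alpha$, and $i_\alpha,i_\beta$ lie in one component of $Q$.

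\begin{lemma}\label{lem:order}
Let $A,L\subset Z$, and suppose that there is no chain from a letter of $A$ to a letter of $L$. Then there is an order $\sigma$ with $\pi_\sigma\ne0$ that has an initial segment containing $L$ and disjoint from $A$.
\end{lemma}

\begin{proof}
Since $q$ has infinite order, the existence of a chain from $\beta$ to $\alpha$ defines a partial order $\beta\preceq\alpha$. Every linear extension $\sigma$ has $\pi_\sigma\neq0$. Choose one that begins with the letters $\preceq$ some letter of $L$.
\end{proof}

With $A=L=\varnothing$, the lemma shows that the $\pi_\sigma$ lie in no common maximal ideal. Fix Laurent polynomials $h_\sigma$ with $\sum_\sigma h_\sigma\pi_\sigma=1$, and define
\begin{equation}\label{eq:m}
\sfm_d(f)=\frac1{d!}\sum_\sigma B_\sigma[f\,h_\sigma\Delta_\sigma],\qquad f\in\Lambda_d.
\end{equation}
This definition does not depend on the $v_i$. We extend it $\Gamma$-linearly. We have $\Upsilon(\sfm_d(f))=f$, so by Lemma~\ref{lem:symbol} the symbol of $\sfm_d(f)$ is $N^d\sum_{\dim S=d}f(x_S)\sfr_S$, with $S$ reduced. A \emph{column product} of type $\lambda$ is an element $\sfm_{d^1}(f_1)\cdots\sfm_{d^p}(f_p)$.

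\begin{prop}\label{prop:columns}
Let $\lambda$ have total dimension $d$. Modulo terms of height smaller than that of $\lambda$,
\[
\psi\big(\sfm_{d^1}(f_1)\cdots\sfm_{d^p}(f_p)\big)\equiv q^{n(\lambda)}N^d\sum_{\nu\text{ of type }\lambda}\ev_\nu(f_1\circ\dots\circ f_p)\,\sfr_\nu,
\]
where the integer $n(\lambda)$ depends only on $(Q,\tau)$ and $\lambda$.
\end{prop}

\begin{proof}
We may replace each factor by its symbol. The resulting terms are indexed by reduced sets $S_j$ of dimensions $d^j$. For $\nu=\sum_j\epsilon_{S_j}$ we have $|\nu|\le|d|$ and
\[
\|\nu\|^2\le\sum_{j,j'}|S_j\cap S_{j'}|\le\sum_j(2j-1)|d^j|.
\]
Equality holds throughout exactly when $S_1\supset\dots\supset S_p$. These nested families correspond bijectively to the cocharacters of type $\lambda$. For such a family, moving $f_j$ to the left multiplies its variables by $q^{2j-2}$, and moving the factors $N^{d^j}$ to the left produces $q^{n(\lambda)}$. Now apply Lemma~\ref{lem:prod}(a).
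\end{proof}

\subsection{The generation theorem}

\begin{theorem}\label{thm:gen}
\textup{(a)} For every $k$, we have $\cA^{\hW}\cap\cD_{\le k}=\sum_{|d|\le k}\Gamma\,\psi(\cF_d)$.

\textup{(b)} The algebra $\cA$ is generated by $\cA^{\hW}$ and the elements $\Pf_i$.
\end{theorem}

\begin{proof}
(a) The right side is contained in the left. Let $\xi\neq0$ lie in the left side, with top part $\sum f_\nu\sfr_\nu$. By Proposition~\ref{prop:top} and invariance, $f_\nu\in R^{\hW_\nu}$, and one $f_\nu$ determines all those of the same type. By Lemma~\ref{lem:ev} and Proposition~\ref{prop:columns}, some $\Gamma$-linear combination of images of column products has the same top part as $\xi$. Subtract it and use induction on the height.

(b) For a set $E$ of even orthogonal vertices, let $\chi_E$ be the character by which $\hW$ acts on $\Pf_E=\prod_{i\in E}\Pf_i$. These are all the characters of $\hW/W$. For $S$ reduced, put
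\[
\Pf_{E,S}=\Pf_E\Big/\prod_{a\in S,\ i_a\in E}(x_a-x_a^{-1}).
\]
Let $Z'$ be an initial segment of $\sigma$. In each word of $\psi(B_\sigma[g\Delta_\sigma])$, insert $\Pf_E$ after the letters of $Z'$. This gives an element of the algebra $\cA'$ generated by $\cA^{\hW}$ and the $\Pf_i$. By the proof of Lemma~\ref{lem:symbol}, its part of degree $|d|$ is
\[
N^d\sum_{\dim S=d}\Sym(g\,\pi_\sigma\omega_{Z'})(x_S)\,\Pf_{E,S}\,\sfr_S,
\]
where
\[
\omega_{Z'}=\prod_{\alpha\in Z',\ i_\alpha\in E}(q^2z_\alpha-q^{-2}z_\alpha^{-1})\prod_{\alpha\notin Z',\ i_\alpha\in E}(z_\alpha-z_\alpha^{-1}).
\]
At any point, Lemma~\ref{lem:order} applies to $L=\{\alpha\mid z_\alpha^2=1\}$ and $A=\{\alpha\mid z_\alpha^2=q^{-4}\}$. Hence the products $\pi_\sigma\omega_{Z'}$ generate the unit ideal. So, for every $f\in\Lambda_d$, the algebra $\cA'$ has an element congruent to $N^d\sum_Sf(x_S)\Pf_{E,S}\sfr_S$ modulo $\cD_{\le|d|-1}$. Using it as the first factor in Proposition~\ref{prop:columns} multiplies the coefficient of $\sfr_\nu$ by $\Pf_{E,S_1(\nu)}$.

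The top part of an element of $\cA$ is $W$-invariant. It is therefore a sum of expressions $\sum f_\nu\sfr_\nu$, with $f_\nu\in R$, on which $\hW$ acts by some $\chi_E$. In such an expression, $f_\nu$ changes sign under $x_a\leftrightarrow x_a^{-1}$ whenever $i_a\in E$ and $\langle\nu,x_a\rangle=0$. Thus $f_\nu\in\Pf_{E,S_1(\nu)}R^{\hW_\nu}$. The induction in (a) now shows that $\cA=\cA'$.
\end{proof}

\section{Truncations and Coulomb branch presentations}\label{sec:main}

\subsection{Shifted affine $\mathrm{i}$quantum groups}\label{sec:iq}
We recall what we need from \cite[Definition 4.3]{SSWX26}, which follows \cite{LWW26}. Let $\ell_i=\langle\mu,\alpha_i\rangle$. The $\Bbbk$-algebra $\Ui_\mu$ is generated by elements $\mathbb K_i^{\pm1}$ and the coefficients of
\[
B_i(u)=\sum_{s\in\mathbb Z}B_{i,s}u^{-s},\qquad
\Theta_{\tau i}(u)=\mathbb K_iu^{\ell_i}\big(1+O(u^{-1})\big).
\]
The coefficients of the $\Theta_i(u)$ commute. With expansion at $u=\infty$, we have
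\begin{equation}\label{eq:HB}
\Theta_i(u)B_j(v)=\frac{(q^{c_{ij}}u-v)(q^{c_{\tau i,j}}u^{-1}-v)}{(u-q^{c_{ij}}v)(u^{-1}-q^{c_{\tau i,j}}v)}B_j(v)\Theta_i(u).
\end{equation}
The remaining relations prescribe the values of
\begin{gather}
[B_i(u),B_j(v)]\qquad(c_{ij}=0),\label{eq:R1}\\
(u-q^{c_{ij}}v)B_i(u)B_j(v)+(v-q^{c_{ij}}u)B_j(v)B_i(u)\qquad(c_{ij}\ne0),\label{eq:R2}\\
\Sym_{u_1,u_2}\big[B_i(u_1),[B_i(u_2),B_j(v)]_q\big]_{q^{-1}}\qquad(c_{ij}=-1),\label{eq:R3}
\end{gather}
where $[X,X']_c=XX'-cX'X$. The values of \eqref{eq:R1} and \eqref{eq:R2} are zero unless $j=\tau i$. In that case they are scalar multiples of $\delta(uv)(\Theta_i(u)-\Theta_{\tau i}(v))$ and of $(u-v)\delta(uv)(\Theta_i(u)-\Theta_{\tau i}(v))$, respectively. The coefficients of the value of \eqref{eq:R3} are linear in the $B$'s, with factors from the $\Theta$'s on the left.

By \cite[Theorems 4.5 and 4.7]{SSWX26}, for the coweight $\mu$ attached there to the gauge data, there is a $\Bbbk_F$-algebra homomorphism $\Psi:\Ui_\mu\otimes K^F(\pt)\to\cA$. It is given by \eqref{eq:B} on the $B_i[f]$. The formula for $\Psi(\Theta_{\tau i}(u))$ in \cite[Definition 3.7 and Lemma 3.8]{SSWX26} has the form
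\begin{equation}\label{eq:Theta}
\Psi(\Theta_{\tau i}(u))=k_iu^{\ell_i}C_i(u)\frac{\prod_{j\sim i}u^{-n_j}P_j(u)}{u^{-2n_i}P_i(qu)P_i(q^{-1}u)}.
\end{equation}
Here $k_i$ is a monomial in the $M_j$ times a unit of $\Bbbk_F$. The series $C_i(u)\in1+u^{-1}\Bbbk_F[[u^{-1}]]$ collects the framing factors, the scalar prefactor and the trivial weights of odd orthogonal spaces.

Let $\bU$ be obtained from $\Ui_\mu\otimes K^F(\pt)$ by adjoining commuting invertible elements $\phi_i$, $i\in Q_0^+$. They commute with the $\Theta$'s and satisfy $B_j(u)\phi_i=q^{\delta_{ij}-\delta_{\tau i,j}}\phi_iB_j(u)$. Put $\phi_{\tau i}=\phi_i^{-1}$, and $\phi_i=1$ at fixed vertices. We extend $\Psi$ to $\bU$ by $\phi_i\mapsto M_i$. Let $\bU^0$ be the commutative $\Bbbk_F$-subalgebra generated by the $\phi_i$, the $\mathbb K_i^{\pm1}$ and the coefficients of the $\Theta_i(u)$.

\begin{lemma}\label{lem:P}
There are unique series $\mathsf P_i(t)\in t^{n_i}(1+t^{-1}\bU^0[[t^{-1}]])$ such that $\Theta_{\tau i}(u)$ is the right side of \eqref{eq:Theta} with $\mathbb K_i,\mathsf P_j$ in place of $k_i,P_j$. They satisfy $\Psi(\mathsf P_i)=P_i$. For every ordered set of letters $(Z,\sigma)$,
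\begin{equation}\label{eq:BP}
B_\sigma[g]\,\mathsf P_i(t)=\mathsf P_i(t)\,B_\sigma\big[g\,Y^+_{i,Z}(t)/Y_{i,Z}(t)\big],
\end{equation}
with expansion at $t=\infty$.
\end{lemma}

\begin{proof}
Divide by the leading terms and take logarithms. The coefficients of $u^{-k}$ give a linear system with matrix $\big((q^k+q^{-k})\delta_{ij}-\mathbf 1_{i\sim j}\big)$, which is invertible over $\Bbbk$. This proves existence, uniqueness and $\Psi(\mathsf P_i)=P_i$.

It suffices to prove \eqref{eq:BP} for one letter, of color $j$. Substitute $v=(qz)^{-1}$ in \eqref{eq:HB}. We find that moving $\mathbb K_i^{-1}\Theta_{\tau i}(u)$ to the left past $B_j[f]$ multiplies $f$ by
\[
\frac{1-q^{1-c_{ij}}z/u}{1-q^{1+c_{ij}}z/u}\cdot\frac{1-q^{c_{\tau i,j}-1}/(uz)}{1-q^{-c_{\tau i,j}-1}/(uz)}.
\]
Checking the values $2,-1,0$ of the Cartan integers shows that the rule \eqref{eq:BP} produces the same factor. After taking logarithms, the same invertible matrices show that no other rule does.
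\end{proof}

\subsection{The truncation, the image and the kernel}

\begin{definition}\label{def:trunc}
The \emph{truncation} $\oU$ is the quotient of $\bU$ by the relations
\begin{gather}
\mathbb K_i=k_i|_{M_j=\phi_j},\qquad \mathsf P_i(t)=(-t)^{n_i}\phi_i^2\,\mathsf P_{\tau i}(t^{-1})\qquad(i\in Q_0),\label{eq:T1}\\
B_i[f(z)P_i(z)]=\sum_{\varepsilon=\pm1}f(\varepsilon q^{-1})\gamma_{i,\varepsilon}\qquad(i\in Q_0^\tau,\ f\in\Bbbk[z^{\pm1}]).\label{eq:T2}
\end{gather}
\end{definition}

We explain the meaning of \eqref{eq:T2}. The relations \eqref{eq:T1} hold under $\Psi$. They force $\mathsf P_i$ to be a polynomial with constant term $(-1)^{n_i}\phi_i^2$. They also determine $\mathsf P_{\tau i}$ from $\mathsf P_i$, and make $\mathsf P_i$ palindromic when $i$ is fixed. By the presentation of $\Gamma$ in the proof of Lemma~\ref{lem:ev}, $\Psi$ identifies the image of $\bU^0$ modulo \eqref{eq:T1} with $\Gamma$. We use this identification in \eqref{eq:T2}, with coefficients on the left.

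Formula \eqref{eq:B} shows that \eqref{eq:T2} also holds under $\Psi$. So $\Psi$ induces $\overline\Psi:\oU\to\cA$, and $\Gamma\subset\oU$. At a nonfixed vertex, \eqref{eq:T2} holds automatically, with right side zero. To see this, take the coefficient of $t^{-1}$ in \eqref{eq:BP} for one letter of color $i$. It gives $(1-q^2)B_i[zf(z)P_i(z)]=0$.

\begin{theorem}\label{thm:image}
We have $\Psi(\bU)=\cA^{\hW}$, and $\cA$ is generated by $\Psi(\bU)$ and the $\Pf_i$. In particular, $\Psi:\bU\to\cA$ is surjective if and only if there is no even orthogonal vertex.
\end{theorem}

\begin{proof}
The image is generated by $\Psi(\bU^0)=\Gamma$ and $\psi(\cF)$, so Theorem~\ref{thm:gen} applies. If there is no even orthogonal vertex, then $\hW=W$. Otherwise $\Pf_i\in\cA$ is not $\hW$-invariant.
\end{proof}

Filter $\oU$ by the number of $B$'s in a word, and call this number the degree. Let $\Sigma\subset\Gamma$ be the multiplicative set generated by the elements
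\[
\rho_{i,n}=\prod_{a\in I_i}(x_a^2-q^n),\qquad n\in\mathbb Z,\quad i\text{ and }\tau i\text{ in the same component of }Q.
\]
If $f\in J_d$, the symbol of $\sfm_d(f)$ vanishes by Lemma~\ref{lem:ev}. The recursion in the proof of Theorem~\ref{thm:gen}(a) then produces $\xi_{d,f}\in\oU$, of degree less than $|d|$, with the same image as $\sfm_d(f)$.

\begin{theorem}\label{thm:kernel}
\textup{(a)} The kernel of $\overline\Psi$ is $\{\xi\in\oU\mid s\xi=0\text{ for some }s\in\Sigma\}$. The quotient of $\oU$ by this ideal is therefore isomorphic to $\cA^{\hW}$.

\textup{(b)} As a two-sided ideal, the kernel is generated by finitely many of the elements $\sfm_d(f)-\xi_{d,f}$ with $f\in J_d$ and $0<|d|\le\rk G+1$.
\end{theorem}

The proof is given in Appendix~\ref{sec:app}.

\subsection{Specializations}
Suppose that $\tau$ moves every component of $Q$. Write $Q=Q^+\sqcup\tau Q^+$, and take $Q_0^+$ to be the vertex set of $Q^+$. Then $(G,\bfN)$ is the usual framed gauge theory of $Q^+$, which can be any simply-laced quiver. The currents $B_i(u)$, $B_{\tau i}(u^{-1})$, $\Theta_i(u)$ and $\Theta_{\tau i}(u^{-1})$, for $i\in Q_0^+$, are the Drinfeld currents of a shifted quantum affine algebra. Here $\Sigma=\{1\}$ and $\hW=W$, and \eqref{eq:T2} is vacuous. Theorems~\ref{thm:image} and~\ref{thm:kernel} give the following result.

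\begin{cor}[Diagonal type]\label{cor:diag}
If $\tau$ moves every component of $Q$, then $\cA$ is isomorphic to the quotient of $\bU$ by the relations \eqref{eq:T1}.
\end{cor}

For $Q^+$ of type ADE, this is the presentation conjectured in \cite[Section 8]{FT19}, written in the normalization of \cite{SSWX26}. The next example shows that the hypothesis cannot be dropped.

\begin{example}[Type $\mathrm{AIII}_2$]\label{ex:counter}
\upshape
Let $Q$ be $1\to2$, with $\tau(1)=2$, $v_1=v_2=1$, $W_1=0$ and $\dim W_2=1$. Write $x=M^2$ for the weight of $V_1$, $w$ for that of $W_2$, and $D$ for the shift of $x$. Then $\Psi(B_{1,0})=D$ and $\Psi(B_{2,0})=M^{-1}(1-q/(xw))D^{-1}$. Hence
\[
\xi=B_{1,0}B_{2,0}-q^{-1}M^{-1}\big(1-1/(qxw)\big)\in\ker\overline\Psi.
\]
By \cite[Definition 3.7]{SSWX26}, the series $\Psi(\Theta_1(u))$ and $\Psi(\Theta_2(u^{-1}))$ are the expansions at $\infty$ and at $0$ of
\[
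\frac{q(q-q^{-1})^2M^{-1}u}{u-u^{-1}}\cdot\frac{(1-x/u)(1-u/w)}{(1-qxu)(1-q/(xu))}.
\]
Choose a character $\theta:\Gamma\to\overline\Bbbk$ with $\theta(x)^2=q^{-1}$ and $\theta(w)=q/\theta(x)$. Under $\theta$, both poles of the second fraction cancel. The prescribed value of \eqref{eq:R2} for $j=\tau i$ is then a multiple of the difference of the two expansions of a Laurent polynomial, so it is zero. All the other relations of $\oU$ that involve the $B$'s hold trivially when $B_{i,s}=0$. Thus $\theta$ extends to a character of $\oU$ that kills every $B_{i,s}$. But
\[
\theta(\xi)=-q^{-1}\theta(M)^{-1}(1-q^{-2})\ne0,
\]
so $\xi\neq0$, and $\overline\Psi$ is not injective.
\end{example}

\appendix
\section{The kernel}\label{sec:app}

\subsection{The positive half}
Let $U^+$ be the quotient of $\cF$ in which \eqref{eq:R1}--\eqref{eq:R3} are zero. It is the positive half of the quantum loop group of $Q$. We use the following theorem of Negu\c{t}; see \cite[Theorems 1.4 and 1.9]{Neg22}, and the discussion of the case $c_{ij}\in\{0,-1\}$ that follows Theorem~1.4 there. With $\zeta_{ij}(z,w)=(w-q^{-c_{ij}}z)/(w-z)$, the map
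\[
B_\sigma[g]\longmapsto\Sym\Big(g\prod_{\alpha<\beta}\zeta_{i_\alpha i_\beta}(z_\alpha,z_\beta)\Big)
\]
is well defined and injective on each $U_d^+$. (His variables are our $(qz_\alpha)^{-1}$.)

We have $n_{ij}-n_{ji}=\mathbf 1_{j\to i}-\mathbf 1_{i\to j}$, and hence
\[
\frac{\eta_{ij}(z,w)}{\eta_{ji}(w,z)}=\frac{q^{c_{ij}}w-z}{w-q^{c_{ij}}z}=\frac{\zeta_{ij}(z,w)}{\zeta_{ji}(w,z)}.
\]
So $\Upsilon$ is Negu\c{t}'s map times a nonzero symmetric rational function that does not depend on $\sigma$. It is therefore well defined and injective on $U_d^+$. In particular,
\begin{equation}\label{eq:key}
B_\sigma[g\Delta_\sigma]=\sfm_d\big(\Sym(g\,\pi_\sigma)\big)\qquad\text{in }U^+.
\end{equation}

Let $U^+_{d,h}$ be the span of the column products whose type has total dimension $d$ and height at most $(|d|,h)$.

\begin{lemma}\label{lem:PBW}
\textup{(a)} The space $U_d^+$ is the union of the $U^+_{d,h}$.

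\textup{(b)} Let $\lambda$ have total dimension $d$ and height $(|d|,h)$. Modulo $U^+_{d,h-1}$, a linear combination of column products of type $\lambda$ depends only on the corresponding combination of the elements $f_1\circ\dots\circ f_p\in\Lambda_\lambda$.
\end{lemma}

\begin{proof}
The statement does not involve the $v_i$, so we may compute symbols in an auxiliary theory with all $n_i\ge2|d|$. The relations of Section~\ref{sec:iq} hold in that theory, so the symbol is well defined on $U_d^+$. By Lemma~\ref{lem:symbol}, the symbol of $\xi$ determines $\Upsilon(\xi)$, and hence $\xi$.

We claim that $\xi\in U^+_{d,h}$ whenever the symbol of $\xi$ involves only cocharacters with $\|\nu\|^2\le h$. For $h<|d|$ the symbol is zero, so $\xi=0$. In general, let $\nu$ be a cocharacter of type $\lambda$ and height $(|d|,h)$. Apply Proposition~\ref{prop:top} to the image of a lift of $\xi$ to $\cF_d$. It shows that the coefficient $c_\nu$ of Lemma~\ref{lem:symbol} lies in $R$. This coefficient also lies in $\Bbbk(x_a\mid a\in S_1(\nu))$, so it is a Laurent polynomial in these variables. By $\hW$-invariance, there is one $f\in\Lambda_\lambda$ with $c_\nu=\ev_\nu(f)$ for all $\nu$ of type $\lambda$. By Proposition~\ref{prop:columns}, subtracting column products of height $(|d|,h)$ lowers $h$. The claim follows by induction.

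Part (a) is immediate from the claim. For (b), suppose that the combination in $\Lambda_\lambda$ is zero. By Proposition~\ref{prop:columns}, the symbol involves only $\|\nu\|^2\le h-1$, and the claim applies again.
\end{proof}

\subsection{Reduction to one column}
Let $\bU'$ be a quotient of $\oU$ through which $\overline\Psi$ factors, with the induced filtration. The prescribed values of \eqref{eq:R1}--\eqref{eq:R3} have smaller degree than these expressions. Hence there is a homomorphism $U^+\to\gr\bU'$. By \eqref{eq:BP}, the space $\gr_k\bU'$ is spanned as a left $\Gamma$-module by the images of the $U^+_d$ with $|d|=k$.

\begin{prop}\label{prop:reduce}
Let $\Sigma'\subset\Gamma$ be a multiplicative set. Suppose that, for every $d\ne0$ and $f\in J_d$, the class of $\sfm_d(f)$ in $\gr_{|d|}\bU'$ is killed by an element of $\Sigma'$. Then every element of the kernel of $\bU'\to\cA$ is killed by an element of $\Sigma'$.
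\end{prop}

\begin{proof}
Let $\xi$ lie in the kernel and have degree at most $k$. If $k=0$, then $\xi\in\Gamma$, so $\xi=0$. Otherwise, by Lemma~\ref{lem:PBW}(a), the class of $\xi$ in $\gr_k\bU'$ is a $\Gamma$-linear combination of column products of height at most $(k,h)$, for some $h$. For each type $\lambda$ of height $(k,h)$, the terms of type $\lambda$ determine an element $f_\lambda\in\Gamma\otimes\Lambda_\lambda$.

Since $\xi$ maps to zero, Proposition~\ref{prop:columns} gives $\ev_\nu(f_\lambda)=0$ for all $\nu$ of type $\lambda$. By Lemma~\ref{lem:ev}, $f_\lambda$ is a sum of elements $f_1\circ\dots\circ f_p$ with $f_1\in J_{d^1}$ and $f_j\in\Lambda_{d^j}$ for $j>1$. By Lemma~\ref{lem:PBW}(b), we may replace the terms of type $\lambda$ by the corresponding column products, at the cost of terms of smaller height.

Some $s\in\Sigma'$ kills the leftmost factors of all these products. Thus $s\xi$ has an expression of the same kind with $h-1$ in place of $h$. After finitely many steps the degree drops, and we conclude by induction on $k$.
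\end{proof}

\subsection{Truncation of one column}

\begin{prop}\label{prop:local}
For every $d\neq0$ and $f\in J_d$, the class of $\sfm_d(f)$ in $\gr_{|d|}\oU$ is killed by an element of $\Sigma$.
\end{prop}

\begin{proof}
Let $\cP=\Gamma[z_\alpha^{\pm1}\mid\alpha\in Z]$. Define ideals of $\cP$ by
\begin{align*}
\mathfrak a&=\{g\mid\sfm_d(\Sym(gg'))=0\text{ in }\gr\oU\text{ for all }g'\in\cP\},\\
\mathfrak k_\sigma&=\{g\mid B_\sigma[gg']=0\text{ in }\gr\oU\text{ for all }g'\in\cP\}.
\end{align*}
By \eqref{eq:key}, we have $\pi_\sigma\mathfrak k_\sigma\subset\mathfrak a$. It suffices to show that $J_d\subset\Sigma^{-1}\mathfrak a$.

We first record two facts about $\mathfrak k_\sigma$. Let $Z'$ be an initial segment of $\sigma$. Since $P_j(t)$ has no negative powers of $t$, formula \eqref{eq:BP} for $Z'$ shows that the coefficients of the negative powers in $P_jY^+_{j,Z'}/Y_{j,Z'}$ lie in $\mathfrak k_\sigma$. Thus
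\begin{equation}\label{eq:div}
Y_{j,Z'}(t)\ \text{ divides }\ P_j(t)\,Y^+_{j,Z'}(t)\quad\text{in }(\cP/\mathfrak k_\sigma)[t].
\end{equation}
Now let $Z'$ consist of the letters before $\beta$, and let $j=i_\beta$. Relation \eqref{eq:T2}, which holds at every vertex, gives $B_j[gP_j(z)]=0$ in $\gr_1\oU$. Place this relation at the position $\beta$, and move the coefficients of $P_j$ to the left by \eqref{eq:BP}. We find that the polynomial part of $P_jY^+_{j,Z'}/Y_{j,Z'}$ vanishes at $t=z_\beta$ modulo $\mathfrak k_\sigma$. Together with \eqref{eq:div}, this gives
\begin{equation}\label{eq:root}
P_j(z_\beta)\,Y^+_{j,Z'}(z_\beta)\in\mathfrak k_\sigma.
\end{equation}

Let $\mathfrak p\supset\mathfrak a$ be a prime of $\cP$ disjoint from $\Sigma$. Put $\mathcal O=(\cP/\mathfrak a)_{\mathfrak p}$, and let $K\supset\Bbbk$ be its residue field. We must show that $J_d$ maps to zero in $\mathcal O$, that is, that $Y_{j,Z}$ divides $P_j$ in $\mathcal O[t]$ for all $j$. Call $\sigma$ \emph{regular} if $\pi_\sigma\ne0$ in $K$. For regular $\sigma$, the ideal $\mathfrak k_\sigma$ maps to zero in $\mathcal O$.

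Call a letter $\beta$ \emph{singular} if $i_\beta$ and $\tau i_\beta$ lie in one component of $Q$ and $z_\beta^2\in q^{\mathbb Z}$ in $K$. We claim that there is no singular letter. Otherwise, choose a regular order by Lemma~\ref{lem:order}. Let $\beta$ be its first singular letter, with $j=i_\beta$ and $z_\beta^2=q^n$. The earlier letters of color $j$ or $\tau j$ are not singular, so $Y^+_{j,Z'}(z_\beta)\neq0$ in $K$. By \eqref{eq:root}, $P_j(z_\beta)=0$ in $K$. Then $\rho_{j,n}=P_j(z_\beta)P_j(-z_\beta)=0$ in $K$, which contradicts $\mathfrak p\cap\Sigma=\varnothing$.

Fix $j$ and a root $t_0\in K$ of $Y_{j,Z}$. Let $L$ be the set of letters that contribute the root $t_0$ to $Y_{j,Z}$, and let $A$ be the set of those that contribute it to $Y^+_{j,Z}$. Suppose that there is a chain of length $n\ge0$ from $\beta\in A$ to $\alpha\in L$. Then
\[
z_\alpha^{\varepsilon}=t_0=(q^2z_\beta)^{\varepsilon'}=(q^{n+2}z_\alpha)^{\varepsilon'},
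\]
where $i_\alpha$ is $j$ or $\tau j$ according as $\varepsilon$ is $1$ or $-1$, and likewise for $i_\beta$ and $\varepsilon'$. If $\varepsilon=\varepsilon'$, then $q^{n+2}=1$, which is false. If $\varepsilon\ne\varepsilon'$, then $i_\beta=\tau i_\alpha$ and $z_\alpha^2=q^{-n-2}$, so $\alpha$ is singular. Hence there is no such chain.

By Lemma~\ref{lem:order}, some regular order has an initial segment $Z'$ that contains $L$ and is disjoint from $A$. Let $Y_{t_0}\in\mathcal O[t]$ be the product of the linear factors of $Y_{j,Z}$ that reduce to $t-t_0$. It divides $Y_{j,Z'}$. It is comaximal with $Y^+_{j,Z'}$, since the differences of their roots are units of $\mathcal O$. By \eqref{eq:div}, it divides $P_j$. The polynomials $Y_{t_0}$ for distinct $t_0$ are pairwise comaximal, so their product $Y_{j,Z}$ divides $P_j$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:kernel}}
The algebra $\cD$ has no $\Gamma$-torsion, so the $\Sigma$-torsion lies in the kernel. The reverse inclusion follows from Propositions~\ref{prop:reduce} and~\ref{prop:local}. With Theorem~\ref{thm:image}, this proves (a).

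For (b), put $r=\rk G$. Let $\bU'$ be the quotient of $\oU$ by all the elements $\sfm_d(f)-\xi_{d,f}$ with $f\in J_d$ and $0<|d|\le r+1$. For these $d$, we have $\sfm_d(J_d)=0$ in $\gr\bU'$. If $|d|=r+1$, then
\[
\sum_i(d_i+d_{\tau i})>2r=\sum_in_i.
\]
So $J_d$ is the unit ideal, and $\sfm_d$ vanishes identically in $\gr\bU'$.

Now let $|d|>r+1$. If $\sigma'$ is obtained from $\sigma$ by deleting its last letter, then $\Delta_{\sigma'}$ divides $\Delta_\sigma$. By \eqref{eq:m} and \eqref{eq:key}, each $\sfm_d(f)$ is therefore a sum of products $\sfm_{d'}(f')B_i[z^s]$ in $U^+$, with $|d'|=|d|-1$. By induction, $\sfm_d$ vanishes in $\gr\bU'$ for all $|d|\ge r+1$. Proposition~\ref{prop:reduce} with $\Sigma'=\{1\}$ shows that $\bU'\to\cA$ is injective.

It remains to see that finitely many of these relations suffice. Each $P_i$ is monic with invertible constant term. By \eqref{eq:T2} and \eqref{eq:BP}, the $\Gamma$-bimodule $\oU_{\le1}$ is finitely generated as a left module. The same then holds for its power $\oU_{\le r+1}$. Since $\Gamma$ is Noetherian, finitely many of the elements $\sfm_d(f)-\xi_{d,f}$ generate the left submodule spanned by all of them. \qed

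\begin{thebibliography}{KTWWY19}

\bibitem[BHY26]{BHY26} M. Besson, J. Hong and H. Yu, \emph{Tangent spaces of spherical Schubert varieties and counterexamples to the reducedness conjecture}, arXiv:2603.17273.

\bibitem[BFN18]{BFN18} A. Braverman, M. Finkelberg and H. Nakajima, \emph{Towards a mathematical definition of Coulomb branches of 3-dimensional $\mathcal N=4$ gauge theories, II}, Adv. Theor. Math. Phys. \textbf{22} (2018), 1071--1147.

\bibitem[BFN19]{BFN19} A. Braverman, M. Finkelberg and H. Nakajima, \emph{Coulomb branches of $3d$ $\mathcal N=4$ quiver gauge theories and slices in the affine Grassmannian}, Adv. Theor. Math. Phys. \textbf{23} (2019), 75--166.

\bibitem[FT19a]{FT19} M. Finkelberg and A. Tsymbaliuk, \emph{Multiplicative slices, relativistic Toda and shifted quantum affine algebras}, Progr. Math. \textbf{330} (2019), 133--304.

\bibitem[FT19b]{FT19b} M. Finkelberg and A. Tsymbaliuk, \emph{Shifted quantum affine algebras: integral forms in type $A$}, Arnold Math. J. \textbf{5} (2019), 197--283.

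\bibitem[JN26]{JN26} S. Jindal and A. Negu\c{t}, \emph{$K$-theoretic Hall algebras and Coulomb branches}, arXiv:2605.19487.

\bibitem[KMWY18]{KMWY18} J. Kamnitzer, D. Muthiah, A. Weekes and O. Yacobi, \emph{Reducedness of affine Grassmannian slices in type A}, Proc. Amer. Math. Soc. \textbf{146} (2018), 861--874.

\bibitem[KTWWY19]{KTWWY19} J. Kamnitzer, P. Tingley, B. Webster, A. Weekes and O. Yacobi, \emph{On category $\mathcal O$ for affine Grassmannian slices and categorified tensor products}, Proc. Lond. Math. Soc. \textbf{119} (2019), 1179--1233.

\bibitem[LWW26]{LWW26} K. Lu, W. Wang and A. Weekes, \emph{Shifted affine iquantum groups of quasi-split ADE types}, arXiv:2603.28446.

\bibitem[MW26]{MW26} D. Muthiah and A. Weekes, \emph{Coulomb branches, quantized zastavas, Kac polynomials, and shuffle algebras}, arXiv:2607.24711.

\bibitem[Neg22]{Neg22} A. Negu\c{t}, \emph{Quantum loop groups for symmetric Cartan matrices}, arXiv:2207.05504.

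\bibitem[SSoX26]{SSoX26} Y. Shen, L. Song and R. Xiong, \emph{On weight modules over truncated shifted iYangians}, arXiv:2607.27596.

\bibitem[SSWX26]{SSWX26} Y. Shen, C. Su, Z. Wang and R. Xiong, \emph{Quivers with involutions and shifted affine iquantum groups via Coulomb branches}, arXiv:2610.32400.

\bibitem[SSX25]{SSX25} Y. Shen, C. Su and R. Xiong, \emph{Quivers with involutions and shifted twisted Yangians via Coulomb branches}, arXiv:2510.12118.

\bibitem[Tsy23]{Tsy23} A. Tsymbaliuk, \emph{Difference operators via GKLO-type homomorphisms: shuffle approach and application to quantum $Q$-systems}, Lett. Math. Phys. \textbf{113} (2023).

\bibitem[Wee19]{Wee19} A. Weekes, \emph{Generators for Coulomb branches of quiver gauge theories}, arXiv:1903.07734.

\end{thebibliography}

\end{document}
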